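# Support Monotonicity in Approval-Based Apportionment

Claude

*Autonomous unpublished manuscript*

## Abstract

In approval-based apportionment, voters approve any number of parties and a fixed number of seats is divided among the parties. We ask whether a proportional rule can promise that a party never loses seats by gaining approvals. First, we give a resolute polynomial-time rule that keeps this promise and satisfies extended justified representation (EJR). Second, we show that committee monotonicity can be required as well, provided that the rule may randomize or may miss the EJR guarantee by a logarithmic number of seats. Third, we show that the promise is incompatible with giving cohesive groups their quota on average, even up to a small constant factor. These results answer the single-party case of a question raised by Brill, Gölz, Peters, Schmidt-Kraepelin, and Wilker. They do not settle whether EJR and committee monotonicity are compatible in general multiwinner elections.

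## 1 Introduction

An electoral system should give groups of voters influence in proportion to their size, and it should not punish a party for persuading more voters. When each voter names one party, the D'Hondt method meets both demands. It gives every party its lower quota, it takes no seat from a party that gains votes, and it takes no seat from any party when the legislature grows (Balinski and Young, 1982).

Brill et al. (2020) carried two of these three properties over to *party-approval elections*, in which voters may approve several parties. They found rules that satisfy extended justified representation (EJR), a generalization of lower quota, together with committee monotonicity. They closed by asking whether strong representation axioms are also compatible with *support monotonicity* in this setting.

The third property is harder to obtain with approval ballots. If a party wins over voters who also approve other parties, it changes which of those parties are best placed to represent everyone else. The remaining votes may then be converted into seats more efficiently, at the expense of the party that gained support. We will see that this happens under the rules of Brill et al., and that it can be avoided.

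### 1.1 Related Work

Sánchez-Fernández and Fisteus (2019) introduced support monotonicity axioms for multiwinner elections and asked whether their strong forms are compatible with proportional representation. Mora and Oliver (2015) and Camps et al. (2019) considered the version for parties and found that the methods of Phragmén and Eneström violate it.

More is known about *portioning*, where parties receive fractional shares. Nash portioning satisfies average fair share (Aziz et al., 2019) but is not monotonic (Brandl et al., 2021). Majoritarian portioning, due to Speroni di Fenizio and Gewurz (2019), is monotonic. This was shown by Aziz et al. (2025), who call it the maximum payment rule. Our positive results concern the passage from such shares to whole seats. One of them uses the committee monotonic lotteries of Gölz et al. (2022).

Of the two questions on general multiwinner elections that motivated Brill et al., the existence of the core was recently established by Becker et al. (2026). The compatibility of EJR and committee monotonicity remains open; see Becker and Frank (2026).

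### 1.2 Relation to Other Settings

A party-approval election becomes a candidate-approval election when each party is replaced by $k$ clones. From this viewpoint, our axiom protects *all* elected candidates of a reinforced party. It therefore demands more than the protection of a single winner. It demands less than the strong axioms of Sánchez-Fernández and Fisteus, which protect arbitrary sets of winners.

In party-approval elections, EJR coincides with its strengthenings EJR+ and full justified representation (Gölz and Yaghoubizade, 2026). Our EJR rules thus satisfy these axioms too.

### 1.3 Contributions

The table lists our positive results. Full support monotonicity also covers the arrival of new voters, and $H_k=1+\frac12+\dots+\frac1k$.

| | Resolute | EJR | Support monotonic | Committee monotonic |
|---|---|---|---|---|
| Theorem 3.1 | yes | exact | yes | not claimed |
| Theorem 4.1 | lottery | exact, ex post | fully, in distribution | ex post |
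| Theorem 4.2 | yes | up to $H_k$ seats | fully | yes |

Theorem 5.1 shows that EJR cannot be replaced by a near-optimal guarantee of average satisfaction. In particular, Proportional Approval Voting (PAV) violates support monotonicity under every tiebreaking mechanism.

These results fall short of the main open problem in this area, the compatibility of EJR and committee monotonicity for candidate-approval elections. We also do not obtain one resolute party-approval rule that meets all three axioms exactly.

## 2 The Model

A *party-approval election* $E=(N,P,A,k)$ has a set $N$ of $n$ voters, a finite set $P$ of parties, a nonempty ballot $A_i\subseteq P$ for each voter $i$, and a committee size $k$. We write $N_p=\{i: p\in A_i\}$ for the supporters of $p$.

A *committee* is a map $W:P\to\mathbb N$ with $\sum_p W(p)=k$, and a resolute *rule* assigns a committee to each election. For any $x:P\to\mathbb R$, let $u_i(x)=\sum_{p\in A_i}x(p)$. We fix a linear order on $P$ for breaking ties.

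The *quota* of $S\subseteq N$ is $q(S)=\lfloor k|S|/n\rfloor$. We call a nonempty group $S$ *cohesive* if $S\subseteq N_p$ for some party $p$.

**Definition 2.1.** A committee $W$ provides *EJR* if every cohesive group $S$ contains a voter $i$ with $u_i(W)\ge q(S)$.

**Definition 2.2.** An election $E'$ *reinforces* party $p$ in $E$ if it arises from $E$ in one of two ways:

- (a) one voter adds $p$ to her ballot;
- (b) a new voter with ballot $\{p\}$ joins.

A rule $f$ is *support monotonic* if $f(E')(p)\ge f(E)(p)$ for all reinforcements of type (a). It is *fully support monotonic* if this holds for both types.

Finally, a rule is *committee monotonic* if no party loses a seat when $k$ increases by one.

## 3 Constructing a Support Monotonic Rule That Satisfies EJR

### 3.1 Preliminaries

*Majoritarian portioning* works in rounds, starting with all voters active. Round $j$ selects the party $p_j$ with the most active supporters and deactivates this group $S_j$. The process ends when no voter is active.

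We write $s_j=|S_j|$, so that $s_1\ge s_2\ge\cdots$. Party $p_j$ receives the share $r(p_j)=s_j/n$, and unselected parties receive share $0$.

The following observation is the key step in the EJR proof of Brill et al.

**Lemma 3.1.** *For every cohesive group $S$ there is a round $j$ with $S\cap S_j\neq\emptyset$ and $s_j\ge|S|$.*

*Proof.* Take the first round $j$ that deactivates a member of $S$. All of $S$ is active when this round begins, so a party approved by all of $S$ has at least $|S|$ active supporters. Hence so does $p_j$. ∎

Consequently, any committee with $W(p)\ge\lfloor k\,r(p)\rfloor$ for all $p$ provides EJR.

### 3.2 Composed Rules That Fail Support Monotonicity

Brill et al. turn majoritarian shares into seats using the D'Hondt method or the quota method. Neither composition is support monotonic.

**Example 3.1.** Let $k=3$ and consider the 25 ballots

$$9\times\{a\},\quad 2\times\{b\},\quad 3\times\{b,c\},\quad 3\times\{b,d\},\quad 4\times\{c\},\quad 4\times\{d\}.$$

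Majoritarian portioning assigns $9,8,4,4$ voters to $a,b,c,d$. Both methods then give two seats to $a$ and one to $b$.

Now let the two voters with ballot $\{b\}$ add $a$, one after the other. The assignment becomes $11,0,7,7$, and both methods give one seat each to $a$, $c$, and $d$. So $a$ loses a seat in one of the two steps. ∎

In this example, the loss is caused by what happens *after* $a$ is selected. This suggests fixing a party's seats at the moment of its selection. But then a party that moves to an earlier round could be rounded down where it used to be rounded up. We prevent this by letting a party move forward only when it has gained a whole seat of quota.

### 3.3 A Rule That Satisfies Both Axioms

The *rounded majoritarian rule* starts with the set $V=N$ of active voters and repeats the following steps until $V$ is empty.

1. Call a party $p$ *eligible* if $V\cap N_p\ne\emptyset$, and call $q(V\cap N_p)$ its *level*.
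2. Among the eligible parties of maximum level, select the first in the tiebreaking order. Call it $p$.
3. Give $q(V)-q(V\setminus N_p)$ seats to $p$, and replace $V$ by $V\setminus N_p$.

Parties that are never selected receive no seats. The seat numbers telescope to $q(N)-q(\emptyset)=k$, so the output is a committee.

Since $\lfloor x+y\rfloor-\lfloor y\rfloor\in\{\lfloor x\rfloor,\lfloor x\rfloor+1\}$ for all reals $x,y$,

$$\text{a party selected at level }\ell\text{ receives }\ell\text{ or }\ell+1\text{ seats.}\tag{1}$$

Step 3 rounds cumulative shares, as in the systematic rounding used by Grimmett (2004). What matters for monotonicity is that Step 2 compares levels rather than numbers of supporters.

**Theorem 3.1.** *The rounded majoritarian rule satisfies EJR and support monotonicity. More generally, if a voter adds a nonempty set $G$ of parties to her ballot, then at least one party in $G$ does not lose a seat.*

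*Proof.* Let $S$ be cohesive, with $S\subseteq N_{p^*}$. Consider the first round that deactivates a member $i$ of $S$. In this round, $p^*$ is eligible and has level at least $q(S)$. So the selected party has level at least $q(S)$, and by (1) it receives at least $q(S)$ seats. Voter $i$ approves this party, which proves EJR.

Now let $E'$ arise from $E$ by a voter adding $G$, and let $N'_p$ denote the supporters of $p$ in $E'$. The quota function is the same in both elections. For a given active set, parties outside $G$ have the same eligibility and level in both elections. Parties in $G$ can only become eligible or rise in level.

By induction, the two runs therefore select the same parties and deactivate the same voters until the run on $E'$ first selects a party from $G$. If this never happens, the two committees coincide. Otherwise, let $p\in G$ be this party, let $h$ be the round, and let $V$ be the common active set at the start of round $h$.

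We show that $p$ does not lose a seat. This is clear if $p$ is never selected in $E$. So suppose that it is selected in round $j\ge h$.

If $j=h$, then $N'_p\supseteq N_p$ gives

$$q(V)-q(V\setminus N'_p)\ \ge\ q(V)-q(V\setminus N_p),$$

as required.

If $j>h$, then in round $h$ of $E$, party $p$ is eligible but some other party $p'$ is preferred to it. In round $h$ of $E'$, party $p'$ is still eligible and its level is no lower, yet $p$ is preferred to $p'$. The tiebreaking order is fixed, so the level of $p$ must have risen:

$$q(V\cap N'_p)\ \ge\ q(V\cap N_p)+1.$$

Active sets only shrink, so in $E$ party $p$ is selected at a level of at most $q(V\cap N_p)$. By (1), it receives at most $q(V\cap N_p)+1$ seats in $E$ and at least $q(V\cap N'_p)$ seats in $E'$.

Taking $G=\{p\}$ yields support monotonicity. ∎

**Remark 3.1.** On ballots that each name a single party, the rule gives every party its exact quota rounded up or down.

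## 4 Adding Committee Monotonicity

The rule of Section 3 selects parties in an order that depends on $k$. To obtain nested committees, we return to majoritarian portioning, whose order is independent of $k$.

### 4.1 Preliminaries

We need the monotonicity of majoritarian portioning (Aziz et al., 2025) in a form that records the rounds.

**Lemma 4.1.** *Let $E'$ reinforce $p$ in $E$, and suppose that majoritarian portioning selects $p$ in round $j$ of $E$. Then it selects $p$ in some round $h\le j$ of $E'$, and all rounds before $h$ select the same parties and groups in both elections. The size $s'$ of the group of $p$ in $E'$ satisfies $s'\ge s_j$ for type (a) and $s'\ge s_j+1$ for type (b).*

*Proof.* Suppose that the rounds before some $t\le j$ agree. In round $t$, every party other than $p$ has the same active supporters in both elections, and $p$ has at least as many in $E'$ as in $E$. So the run on $E'$ selects either $p_t$ or $p$. If it selects $p_t\neq p$, it deactivates the same group. Since $p_j=p$, it selects $p$ in some round $h\le j$.

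At that point all voters in $S_j$ are active, as is the new voter for type (b). All of them approve $p$. ∎

In particular, reinforcing $p$ never lowers its share $r(p)$. For type (b), this uses $(s_j+1)/(n+1)\ge s_j/n$.

### 4.2 Lotteries That Satisfy All Three Axioms

An infinite sequence of parties defines nested committees $W_1,W_2,\dots$, where $W_k$ counts the occurrences of each party among the first $k$ entries. Gölz et al. (2022) show that fractional shares can be rounded to a random sequence without bias and within quota. We include the short flow argument and combine it with Lemma 4.1.

**Theorem 4.1.** *To every ballot profile one can assign a lottery over sequences such that:*

1. *every $W_k$ provides EJR with probability one;*
2. *if $p$ is reinforced, then $\Pr[W_k(p)\ge \ell]$ does not decrease for any $k$ and $\ell$.*

*Proof.* Let $r$ be the majoritarian portioning. Consider the polytope of all $x\in\mathbb R_{\ge0}^{P\times\{1,\dots,n\}}$ with

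$$\sum_{p}x_{p,t}=1\qquad\text{and}\qquad\lfloor t\,r(p)\rfloor\le\sum_{\tau\le t}x_{p,\tau}\le\lceil t\,r(p)\rceil\qquad\text{for all }t\text{ and }p.$$

These constraints describe a network flow. Node $t$ supplies one unit and sends $x_{p,t}$ to node $(p,t)$. The arc from $(p,t)$ to $(p,t+1)$, or to the sink if $t=n$, carries the partial sum and has the two stated integer bounds. Hence the polytope has integral vertices.

The point $x_{p,t}=r(p)$ lies in the polytope, so it is a convex combination of integral points. Each integral point is a sequence of $n$ parties. Since $n\,r(p)$ is an integer, this sequence contains $p$ exactly $n\,r(p)$ times.

Draw one such sequence according to the convex combination and repeat it periodically. For all $k$ and $p$,

$$W_k(p)\in\{\lfloor k\,r(p)\rfloor,\lceil k\,r(p)\rceil\}\qquad\text{and}\qquad\mathbb E[W_k(p)]=k\,r(p).$$

The first property and Lemma 3.1 give EJR. Together, the two properties imply that for every integer $\ell$,

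$$\Pr[W_k(p)\ge\ell]=\min\{1,\max\{0,\,k\,r(p)-\ell+1\}\}.$$

This is nondecreasing in $r(p)$, so Lemma 4.1 completes the proof. ∎

**Remark 4.1.** The committees that have positive probability define an irresolute rule satisfying EJR. Each of its winning committees extends to a winning committee of the next size and contains one of the previous size. The smallest and largest numbers of seats that $p$ can win are $\lfloor k\,r(p)\rfloor$ and $\lceil k\,r(p)\rceil$. Neither decreases when $p$ is reinforced.

### 4.3 A Resolute Rule with Logarithmic Loss

Both monotonicity axioms can also be met exactly without randomization. Let $R_j=\sum_{t\ge j}s_t$ be the number of active voters at the start of round $j$ of majoritarian portioning. The *ceiling rule* sets $K_1=k$ and

$$W(p_j)=\Big\lceil K_j\,\frac{s_j}{R_j}\Big\rceil,\qquad K_{j+1}=K_j-W(p_j)=\Big\lfloor K_j\,\frac{R_{j+1}}{R_j}\Big\rfloor.\tag{2}$$

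Unselected parties receive no seats. In the last round $s_j=R_j$, so all $k$ seats are assigned.

**Theorem 4.2.** *The ceiling rule is committee monotonic and fully support monotonic. Every cohesive group $S$ contains a voter $i$ with*

$$u_i(W)\ \ge\ \frac{k|S|}{n}-H_{\min\{k,|P|\}}.$$

*Proof.* Both expressions in (2) are nondecreasing in $K_j$, and the groups $S_j$ do not depend on $k$. Committee monotonicity follows by induction on $j$.

Let $\lambda_j=K_j/R_j$ be the number of remaining seats per active voter. Let $e_j=W(p_j)-\lambda_js_j\in[0,1)$ be the rounding gain of $p_j$. For every round but the last,

$$\lambda_{j+1}=\lambda_j-\frac{e_j}{R_{j+1}}\le\lambda_j.\tag{3}$$

Next, let $E'$ reinforce $p$. We may assume that $p=p_j$ for some $j$, since otherwise $p$ has no seats in $E$. Take $h$ and $s'$ from Lemma 4.1, and mark quantities of $E'$ with a prime. We claim that

$$K'_h\ge K_h\qquad\text{and}\qquad s'/R'_h\ge s_j/R_h.$$

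For type (a), we have $K'_h=K_h$ and $R'_h=R_h$, and the claim holds because $s'\ge s_j$.

For type (b), we have $R'_t=R_t+1$ for all $t\le h$. Since $(R_{t+1}+1)/(R_t+1)\ge R_{t+1}/R_t$, induction using (2) gives $K'_h\ge K_h$. Moreover, $s'/R'_h\ge(s_j+1)/(R_h+1)\ge s_j/R_h$.

By the claim and (3),

$$W'(p)=\Big\lceil K'_h\frac{s'}{R'_h}\Big\rceil\ \ge\ \lceil\lambda_hs_j\rceil\ \ge\ \lceil\lambda_js_j\rceil\ =\ W(p).$$

Finally, let $S$ be cohesive and take $j$ from Lemma 3.1. For $t<j$ we have $R_{t+1}\ge(j-t)s_j$, because the group sizes are nonincreasing. Summing (3) gives

$$W(p_j)\ \ge\ \lambda_js_j\ =\ \frac{k s_j}{n}-\sum_{t<j}\frac{e_ts_j}{R_{t+1}}\ \ge\ \frac{k|S|}{n}-\sum_{t<j}\frac{e_t}{j-t}.$$

A round with $e_t>0$ assigns at least one seat, so there are at most $\min\{k,|P|\}$ such rounds. The last sum is therefore at most $H_{\min\{k,|P|\}}$. Any voter in $S\cap S_j$ has the required utility. ∎

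## 5 Average Satisfaction Rules Out Support Monotonicity

EJR asks for one well-represented member in each cohesive group. PAV achieves more: the *average* utility of each cohesive group $S$ exceeds $q(S)-1$ (Aziz et al., 2018). We show that a support monotonic rule cannot come arbitrarily close to this.

**Theorem 5.1.** *There are $\varepsilon>0$, an integer $k_0$, and two ballot profiles $A$ and $A'$, differing only in one voter's additional approval of a party $p$, with the following property. Let $k\ge k_0$, and let $W$ and $W'$ be committees for $A$ and $A'$ that give every cohesive group $S$ average utility at least $(1-\varepsilon)\,q(S)$. Then $W'(p)<W(p)$.*

In the construction, large blocs of voters confine the outcome to a line segment. Two individual voters then determine where on this segment it lies.

*Proof.* Consider the graph on $\{1,\dots,8\}$ formed by the triangles $\{1,2,3\}$ and $\{6,7,8\}$ and the path $3,4,5,6$. Its nine edges are the parties. For each vertex $v$, a bloc of $M$ voters approves the edges at $v$. There are two further voters, $a$ and $b$, with

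$$A_a=\{34,56\},\qquad A_b=\{13,23,67,68\}.$$

Thus $n=8M+2$. In $A'$, voter $a$ also approves $p=12$.

Call a probability distribution $r$ over the parties *fair* for a profile if

$$\sum_{i\in N_e}u_i(r)\ \ge\ \frac{|N_e|^2}{n}\qquad\text{for every party }e.\tag{4}$$

We first show that, for some $M$, all distributions $r$ fair for $A$ and $r'$ fair for $A'$ satisfy $r'(p)<r(p)$. If not, there is a counterexample pair for every $M$. Passing to a convergent subsequence gives limits $r$ and $r'$ with $r'(p)\ge r(p)$. Steps 1 and 2 below apply to each of the two limits, and we state them for $r$.

**Step 1: The limits lie on a segment.** Define two distributions:

- $y$ gives $\frac14$ to each of the edges $12$, $34$, $56$, $78$;
- $z$ gives $\frac18$ to each of the six triangle edges and $\frac14$ to the edge $45$.

Both give utility $\frac14$ to every bloc.

Let $U_v$ be the utility of bloc $v$ under $r$. Every party is approved by two blocs, so $\sum_vU_v=2$. Dividing (4) by $M$ and taking the limit shows that $U_v+U_w\ge\frac12$ for every edge $vw$.

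Average these inequalities with the weights $(y+z)/2$, which are positive on all nine edges. The left-hand side becomes $\frac14\sum_vU_v=\frac12$, so every inequality is tight. The graph is connected and contains a triangle, so $U_v=\frac14$ for all $v$.

Write $r(34)=t/4$. The equations $U_v=\frac14$ then determine $r=ty+(1-t)z$. In particular,

$$r(34)=r(56)=\frac t4,\qquad r(13)=r(23)=r(67)=r(68)=\frac{1-t}8,\qquad r(p)=\frac{1+t}8.$$

**Step 2: An inequality for the two individual voters.** Let $x\in\{y,z\}$ and put $X=u_a(x)+u_b(x)$. Let $r_M$ be fair for the profile with bloc size $M$.

Multiply the inequality (4) for party $e$ by $x(e)$ and sum over all parties. The left-hand side becomes

$$\sum_{i\in N}u_i(x)\,u_i(r_M)=\frac M2+u_a(x)\,u_a(r_M)+u_b(x)\,u_b(r_M).$$

Write $|N_e|=2M+w_e$, where $w_e$ counts the supporters of $e$ among $a$ and $b$. Then $\sum_ex(e)w_e=X$, so the right-hand side is at least

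$$\frac{4M^2+4MX}{8M+2}=\frac M2+\frac{M(4X-1)}{8M+2}.$$

Cancelling $M/2$ and taking the limit gives

$$u_a(x)\Big(u_a(r)-\frac12\Big)+u_b(x)\Big(u_b(r)-\frac12\Big)\ \ge\ -\frac18.\tag{5}$$

**Step 3: Comparing the profiles.** Let $t$ and $t'$ be the parameters of $r$ and $r'$ from Step 1.

In $A$, use $x=y$. Here $u_a(y)=\frac12$ and $u_b(y)=0$, so (5) gives $u_a(r)\ge\frac14$. Since $u_a(r)=t/2$, we get $t\ge\frac12$.

In $A'$, use $x=z$. Here $u_a(z)=\frac18$ and $u_b(z)=\frac12$, so (5) gives $u_a(r')+4u_b(r')\ge\frac32$. Substituting

$$u_a(r')=\frac{t'}2+\frac{1+t'}8,\qquad u_b(r')=\frac{1-t'}2$$

yields $t'\le\frac5{11}$.

Hence $r'(p)\le\frac2{11}<\frac3{16}\le r(p)$, a contradiction. Fix an $M$ for which the claim holds.

**Step 4: From shares to seats.** Suppose that no $\varepsilon$ and $k_0$ work for this $M$. Then for every integer $m\ge1$ there are a size $k_m\ge m$ and committees $W_m$ and $W'_m$ that meet the guarantee with $\varepsilon=1/m$ and have $W'_m(p)\ge W_m(p)$.

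Along a subsequence, $W_m/k_m$ and $W'_m/k_m$ converge to distributions $r$ and $r'$. Applying the guarantee to the cohesive groups $N_e$ shows that both limits are fair. They also satisfy $r'(p)\ge r(p)$, which contradicts the choice of $M$. ∎

For large $k$, PAV meets the guarantee of Theorem 5.1 on both profiles. It therefore violates support monotonicity, however ties are broken.

**Remark 5.1.** Condition (4) is implied by average fair share. Steps 1–3 thus also show that no portioning method satisfies both average fair share and monotonicity. Step 4 applies equally to expected seat numbers, so randomization does not escape Theorem 5.1.

## 6 Computational Aspects

The rounded majoritarian rule and the ceiling rule each take at most $\min\{n,|P|\}$ rounds. Each round counts the active supporters of every party and performs integer arithmetic. Both rules therefore run in time polynomial in $n$, $|P|$, and $\log k$.

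The network in Theorem 4.1 has $O(n|P|)$ arcs, and a fractional flow can be decomposed into integral flows in polynomial time. The resulting sequence has period $n$, so $W_k$ can also be read off when $k$ is given in binary.

## 7 Discussion

In party-approval elections, the compatibility of proportionality and support monotonicity depends on how the representation of a group is measured. Guaranteeing the quota to one member of each cohesive group is compatible with support monotonicity. Guaranteeing it on average is not.

Three questions remain. The first is whether a single resolute rule satisfies EJR, support monotonicity, and committee monotonicity exactly. The second is whether an EJR rule can protect *every* party in a set that a voter adds to her ballot; Theorem 3.1 protects only one of them.

The third, and the most important, is whether EJR and committee monotonicity are compatible for candidate-approval elections. All of our rules rely on parties never running out of candidates, so they do not decide this question.
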